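\documentclass{article}
\usepackage{amsmath,amssymb,natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{definition}{\sc Definition}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\title{Dual Connections for Unbounded Likelihood Ratios\\
in Nonparametric Information Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the pairs of probability densities $p,q$ for which the
exponential and mixture transports can act on the same spaces of scores. They
are the pairs for which $q/p$ and $p/q$ have finite moments of all orders.
With Banach spaces of scores, only bounded ratios can occur. We then make
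each class of such densities into a Fr\'echet manifold whose tangent bundle
carries the $\alpha$--connections for all real $\alpha$. Parallel transport
exists along every smooth curve, and the $(\pm\alpha)$--transports are dual
with respect to the Fisher information. Any two points of a class are joined
by a unique $\alpha$--auto--parallel curve, and the projection theorem holds
for the $\alpha$--divergences.
\end{abstract}

\section{Introduction}

A parametric statistical model has a Riemannian metric, given by the Fisher
information \citep{Rao45}, and a family of affine connections
$\nabla^{(\alpha)}$ \citep{Chentsov82,Amari85}. Much of information geometry
rests on two facts about them. One is the relation
\begin{equation}
\nabla^{(\alpha)}=\frac{1+\alpha}{2}\nabla^{(1)}+\frac{1-\alpha}{2}\nabla^{(-1)}
\label{convex}
\end{equation}
with the exponential and mixture connections. The other is the duality
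\begin{equation}
\langle\tau^{(\alpha)}u,\tau^{(-\alpha)}v\rangle_q=\langle u,v\rangle_p
\label{duality}
\end{equation}
of the parallel transports along a curve from $p$ to $q$
\citep{AmariNagaoka00}. In both, all the connections act on one bundle, the
tangent bundle.

This feature has been hard to keep in infinite dimensions.
\citet{PistoneSempi95} made the set $\cM$ of positive densities into a
manifold modeled on exponential Orlicz spaces, and \citet{GibiliscoPistone98}
defined $\alpha$--connections over it, using a different bundle for each
$\alpha$. \citet{Grasselli10} asked for \eqref{convex} and \eqref{duality} on
the tangent bundle itself. He proved that the mixture transport is an
isomorphism of tangent spaces, dual to the exponential transport, when
$\log(q/p)$ is bounded. He also obtained \eqref{convex} for derivatives along
curves subject to the same restriction.

Later work has gone in two directions. One admits unbounded ratios and gives
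up the common bundle. The mixture transport is then defined on a whole
component of the Pistone--Sempi manifold, but on the predual of the tangent
space \citep{CenaPistone07,SST16,SST18,ChircoPistone22}. Similarly, the
manifolds of \citet{Newton16} contain unbounded densities, but have
$\alpha$--derivatives only for particular vector fields. The other direction
keeps the tangent bundle and assumes bounded ratios. The closest result to
ours is that of \citet{Newton18}, who obtains all the $\alpha$--connections on
Banach and Fr\'echet manifolds of densities with bounded logarithms. Smooth
densities on a compact manifold, as in \citet{BLLM24}, are also of this kind.
The boundedness condition excludes, for instance, two normal laws with
different means.

We replace boundedness by a condition that is necessary and sufficient. Put
\begin{equation}
\cA(p)=\Big\{q\in\cM:\int_\Omega q^\lambda p^{1-\lambda}d\mu<\infty
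\mbox{ for all }\lambda\in\R\Big\}.
\label{class}
\end{equation}
After the preliminaries of Section 2, we show in Section 3 that $\cA(p)$ is
the closure, in the Pistone--Sempi manifold, of the class treated by
Grasselli. We keep its topology and change its differentiable structure, so
that the tangent vectors become the centred random variables with finite
moments of all orders. The idea of a chart that controls a density near both
$0$ and $\infty$ comes from \citet{Newton16}. The function we use is a
Kaniadakis exponential, which appears in charts in \citet{Pistone09} and
\citet{Newton19}. The new step is to combine it with a model space that is
closed under products.

Section 4 contains the first main result, Theorem \ref{sharp}: the exponential
and mixture transports from $p$ to $q$ can share their spaces of scores if and
only if $q\in\cA(p)$. The theorem also shows that our tangent spaces are
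forced, and that no Banach space can go beyond bounded ratios. Section 5
contains the second, Theorem \ref{transport}: for every real $\alpha$ and
every smooth curve in $\cA(p)$, the $\alpha$--parallel transport exists, is an
isomorphism of tangent spaces and satisfies \eqref{duality}. Relation
\eqref{convex} holds for all tangent vectors. In Section 6 we find the
auto--parallel curves and prove, on $\cA(p)$, the projection theorem proposed
at the end of \citet{Grasselli10}.

\section{Orlicz Spaces and the Arens Algebra}

Fix a $\sigma$--finite measure space $(\Omega,\Sigma,\mu)$, and let $\cM$ be
the set of almost everywhere positive probability densities on it. For
$p\in\cM$ we write $E_p$ for the expectation under $p\,d\mu$, $\|\cdot\|_{r,p}$
for the norm of $L^r(p)$, and $\Pi_pu=u-E_pu$. A subscript $0$ on a space of
random variables denotes its centred subspace.

Let $\Phi_1(x)=\cosh x-1$. The Orlicz space $L^{\Phi_1}(p)$ consists of the
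$u$ with $E_p\Phi_1(ku)<\infty$ for some $k>0$. Those for which this holds for
every $k$ form the subspace $M^{\Phi_1}(p)$, which is the closure of
$L^\infty$. A sequence $u_n$ tends to $0$ in norm if and only if
$E_p\Phi_1(ku_n)\to0$ for every $k$. These facts can be found in
\citet{RaoRen91}.

Our model space is the algebra of \citet{Arens46},
\[L^\omega(p)=\bigcap_{1\le r<\infty}L^r(p).\]
It is a Fr\'echet space for the norms $\|\cdot\|_{r,p}$, and it contains
$L^{\Phi_1}(p)$. Multiplication is continuous, because
$\|uv\|_{r,p}\le\|u\|_{2r,p}\|v\|_{2r,p}$. Its positive invertible elements
form the group
\[G(p)=\{f>0:\ f,\ 1/f\in L^\omega(p)\}.\]
In general $G(p)$ is not open in $L^\omega(p)$, but it can be parametrized by
the function
\[\psi(x)=x+\sqrt{1+x^2}=e^{\arsinh x}.\]
Indeed, $1/\psi(x)=\psi(-x)$ and $\psi^{-1}(y)=(y-y^{-1})/2$, so
$a\mapsto\psi(a)$ is a bijection from $L^\omega(p)$ onto $G(p)$.

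We use the calculus of \citet[part I]{Hamilton82}. A map $F$ between open
subsets of Fr\'echet spaces is $C^1$ if the directional derivative $dF(x)h$
exists and is jointly continuous, and it is $C^{k+1}$ if $dF$ is $C^k$.
Continuous multilinear maps are smooth, and the chain rule and the fundamental
theorem of calculus hold. At the ends of a closed interval, derivatives are
one--sided.

\begin{definition}
A map $x\mapsto f_x\in G(p)$ is {\em regular} if it is smooth as a map into
$L^\omega(p)$ and, for each $r$, the function $x\mapsto\|1/f_x\|_{r,p}$ is
locally bounded.
\end{definition}

\begin{proposition}
\label{calculus}
{\rm (i)} Let $F\in C^\infty(\R^n)$, and suppose that $F$ and each of its
partial derivatives have at most polynomial growth. Then $a\mapsto F(a)$ is a
smooth map $L^\omega(p)^n\to L^\omega(p)$, with derivative
$\nabla F(a)\cdot h$.

{\rm (ii)} If $f$ is regular, then $\log f$ and $f^\kappa$, $\kappa\in\R$, are
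smooth maps into $L^\omega(p)$, with $d\log f=df/f$ and
$d(f^\kappa)=\kappa f^\kappa\,d\log f$.
\end{proposition}
\begin{proof}
(i) By Taylor's formula there are constants $C,N$ such that, for $|t|\le1$,
\begin{align*}
|F(a+h)-F(a)|&\le C(1+|a|+|h|)^N|h|,\\
|F(a+th)-F(a)-t\nabla F(a)\cdot h|&\le Ct^2(1+|a|+|h|)^N|h|^2.
\end{align*}
With H\"older's inequality, the first bound gives continuity and the second
gives the directional derivative. The function $(a,h)\mapsto\nabla F(a)\cdot h$
satisfies the same hypothesis on $\R^{2n}$, so smoothness follows by
induction.

(ii) The identity $1/f_y-1/f_x=(f_x-f_y)/(f_xf_y)$ and H\"older's inequality
show that $1/f$ is continuous. The same identity then gives $d(1/f)=-df/f^2$.
If $1/f$ is $C^k$, so is the right hand side. Hence $1/f$ is smooth, and so is
$a=(f-1/f)/2$. Now $f=\psi(a)$, $\log f=\arsinh a$ and
$f^\kappa=\psi(a)^\kappa$. Part (i) applies to these functions of $a$, because
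$\psi^{\pm1}\le2\sqrt{1+x^2}$ and all derivatives of $\arsinh$ are bounded.
The formulas follow from the chain rule.
\end{proof}

Thus $f$ is regular exactly when $f$ and $1/f$ are both smooth. Products and
real powers of regular maps are regular, and so are their multiples by smooth
positive real functions.

\section{The Information Manifold}

By \eqref{class}, $q\in\cA(p)$ if and only if $q/p\in G(p)$, and this relation
is symmetric in $p$ and $q$. When it holds, the inequality
$\|u\|_{r,q}^r\le\|q/p\|_{2,p}\|u\|_{2r,p}^r$ and its mirror image show that
$L^\omega(q)=L^\omega(p)$ as Fr\'echet algebras. Then $G(q)=G(p)$, so the
relation is transitive and the sets $\cA(p)$ partition $\cM$. Define
\begin{equation}
h_p:L^\omega_0(p)\to\cA(p),\qquad h_p(a)=\frac{\psi(a)}{E_p\psi(a)}\,p.
\label{chart}
\end{equation}
The {\em score} of a curve $\gamma$ in $\cA(p)$ is
$\frac{d}{dt}\log(\gamma(t)/p)$.

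\begin{proposition}
\label{manifold}
The maps $h_p$ are bijections, and their inverses form a $C^\infty$--atlas on
$\cM$ whose connected components are the sets $\cA(p)$. A map
$x\mapsto q_x\in\cA(p)$ is smooth if and only if $q_x/p$ is regular. Scores
identify the tangent space at $q$ with $L^\omega_0(q)$, and a vector field
along a smooth map is smooth if and only if its score is a smooth map into
$L^\omega(p)$.
\end{proposition}
\begin{proof}
Let $q\in\cA(p)$ and $f=q/p$. The equation $h_p(a)=q$ says that
$\psi(a)=\lambda f$ for some $\lambda>0$, that is,
$a=(\lambda f-\lambda^{-1}f^{-1})/2$. This element of $L^\omega(p)$ is centred
exactly when $\lambda^2=E_p[1/f]$. So $h_p$ is a bijection, and
\begin{equation}
h_p^{-1}(q)=\frac12\Big(\lambda\frac qp-\frac1\lambda\,\frac pq\Big),
\qquad\lambda=\big(E_p[p/q]\big)^{1/2}.
\label{inverse}
\end{equation}
By \eqref{chart}, \eqref{inverse} and Proposition \ref{calculus},
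$h_p^{-1}(q_x)$ is smooth in $x$ if and only if $q_x/p$ is regular. Replacing
$p$ by another point of $\cA(p)$ multiplies $q_x/p$ by a fixed element of
$G(p)$, which does not affect regularity. Hence the charts are compatible.
Each $\cA(p)$ is open and homeomorphic to a vector space, so it is a
component.

Let $q=h_p(a)$ and $c=\sqrt{1+a^2}$. Differentiating
$\arsinh a-\log E_p\psi(a)$, we find that the vector with coordinate
$b\in L^\omega_0(p)$ has score
\[J_ab=\Pi_q(b/c).\]
Substitution shows that $J_a:L^\omega_0(p)\to L^\omega_0(q)$ has inverse
\[J_a^{-1}v=c\Big(v-\frac{E_p[cv]}{E_pc}\Big).\]
By Proposition \ref{calculus}, these expressions are jointly smooth in $(a,b)$
and $(a,v)$, which proves the last assertion.
\end{proof}

We now compare this with the Pistone--Sempi manifold. Its tangent space at $p$
is $B_p=L^{\Phi_1}_0(p)$. Let $Z_p(u)=E_pe^u$, and let ${\cal Z}_p$ be the
interior of $\{Z_p<\infty\}$ in $B_p$. Then $e_p(u)=e^up/Z_p(u)$ is a
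homeomorphism from ${\cal Z}_p$ onto the component $\cE(p)$ that contains $p$
\citep{PistoneSempi95,CenaPistone07}. Since $Z_p(u+w)^2\le Z_p(2u)Z_p(2w)$, we
have $M^{\Phi_1}_0(p)\subset{\cal Z}_p$.

\begin{proposition}
\label{closure}
The map $e_p$ is a homeomorphism from $M^{\Phi_1}_0(p)$ onto $\cA(p)$. Hence
$\cA(p)$ is the closure in $\cE(p)$ of $\{q:\log(q/p)\in L^\infty\}$, and it
carries the relative topology.
\end{proposition}
\begin{proof}
We have $e^u\in G(p)$ if and only if $E_pe^{ku}<\infty$ for all integers $k$,
that is, if and only if $u\in M^{\Phi_1}(p)$. So the map is a bijection.

Next, a sequence $\delta_n$ tends to $0$ in $M^{\Phi_1}(p)$ if and only if
$e^{\pm\delta_n}\to1$ in $L^\omega(p)$. One direction follows from the
inequality $|e^{\pm x}-1|^k\le C_k\Phi_1(kx)$ for $k\ge2$, and the other from
continuity of products.

Let $q_n=e_p(u_n)$, $q=e_p(u)$ and $\delta_n=\log(q_n/q)$. By \eqref{chart}
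and \eqref{inverse}, $q_n\to q$ in $\cA(p)$ if and only if
$e^{\pm\delta_n}\to1$, hence if and only if $\delta_n\to0$. This is equivalent
to $u_n\to u$, because $u_n-u=\Pi_p\delta_n$ and
$\delta_n=u_n-u-\log E_qe^{u_n-u}$.
\end{proof}

The space $M^{\Phi_1}_0(p)$ was itself considered as a model space in
\citet{Grasselli01}. It gives the same set and the same topology as $h_p$, but
smaller tangent spaces. We shall see that they are too small for the mixture
connection.

Unless $\cM$ is finite dimensional, the bounded ratios form a meagre subset of
$\cA(p)$. To see this, take disjoint sets $S_n$ with
$0<E_p1_{S_n}\le e^{-n^2}$. Then $\sum_nn1_{S_n}$ is an unbounded element of
$M^{\Phi_1}(p)$, so the closed sets $\{u:|u|\le k\}$ have empty interior. For a
concrete example, let $p$ be a Gaussian density on $\R^n$. Then $\cA(p)$
contains all translates of $p$, and all densities proportional to $e^{-V}p$
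with $V$ locally bounded and $V(x)=o(|x|^2)$. It contains no Gaussian density
with a different covariance.

\section{The Fisher Information and Dual Connections}

The Fisher scalar product is $\langle u,v\rangle_p=E_p[uv]$, and the
exponential and mixture transports from $p$ to $q$ are
\begin{equation}
\tau^{(1)}_{pq}u=u-E_qu,\qquad\tau^{(-1)}_{pq}u=\frac pq\,u.
\label{em}
\end{equation}
In this section $p,q\in\cM$ are arbitrary, and we allow any choice of spaces
on which these maps are to act.

Let $W\subset L^2(p)\cap L^2(q)$ be a vector space containing the constants,
and let $W_p$ and $W_q$ be its $p$--centred and $q$--centred subspaces. Then
$\tau^{(1)}_{pq}$ maps $W_p$ bijectively onto $W_q$. Every pair of subspaces
of $L^2_0(p)$ and $L^2_0(q)$ that correspond under $\tau^{(1)}_{pq}$ arises in
this way. The question is whether $\tau^{(-1)}_{pq}$ can also map $W_p$ onto
$W_q$. We must exclude degenerate choices such as $W=\R$.

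\begin{definition}
The space $W$ is {\em admissible} if at least one of the following holds:

{\rm (A1)} $W$ contains $L^\infty$;

{\rm (A2)} $W$ is closed under products and contains a nonconstant function.
\end{definition}

Condition (A1) holds for the Orlicz and Lebesgue spaces. Under (A1), duality
determines the formula for $\tau^{(-1)}_{pq}$. Indeed, suppose that $v\in W_p$
and $v^*\in W_q$ satisfy
$\langle\tau^{(1)}_{pq}u,v^*\rangle_q=\langle u,v\rangle_p$ for all $u\in W_p$.
Then $E_q[uv^*]=E_p[uv]$ for all bounded $u$, so $v^*=(p/q)v$.

Condition (A2) holds whenever the exponential and mixture covariant
derivatives both preserve a nonzero tangent space $W_p$, since their
difference is the tensor $\Pi_p(uv)$; see \eqref{nabla} below. For this role
of products, compare \citet{Newton18} and, for finite $\Omega$,
\citet{OharaIshi18}.

\begin{theorem}
\label{sharp}
Let $p,q\in\cM$.

{\rm (i)} There is an admissible $W$ with $\tau^{(-1)}_{pq}W_p=W_q$ if and
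only if $q\in\cA(p)$. In that case one can take $W=L^\omega(p)$, and the maps
\eqref{em} are isomorphisms of Fr\'echet spaces that satisfy \eqref{duality}.

{\rm (ii)} Such a $W$ can be chosen to be a Banach space, continuously
included in $L^2(p)$, if and only if $\log(q/p)\in L^\infty$.

{\rm (iii)} If $W$ satisfies {\rm (A2)} and $\tau^{(-1)}_{pq}W_p=W_q$ for
every $q\in\cA(p)$, then $W=L^\omega(p)$.
\end{theorem}
\begin{proof}
Put $f=q/p$.

(i) Let $q\in\cA(p)$. Multiplication by $1/f\in G(p)$ is an automorphism of
the Fr\'echet space $L^\omega(p)$, and it takes $L^\omega_0(p)$ onto
$L^\omega_0(q)$. The map $\tau^{(1)}_{pq}$ is continuous, with continuous
inverse $\tau^{(1)}_{qp}$. For $u,v\in L^\omega_0(p)$ we have
$E_q[(u-E_qu)v/f]=E_p[uv]$, which is \eqref{duality}.

Conversely, let $W$ be admissible and $fW_q=W_p$. We first show that $f\in W$.
Under (A1), choose a set $S$ of positive measure on which $f$ is bounded. Then
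$w=1-1_S/E_q1_S$ lies in $W_q$, and
\[f=fw+\frac{f1_S}{E_q1_S}\in W.\]
Under (A2), choose a nonzero $w\in W_q$. Then $w^2-E_q[w^2]\in W_q$, and
\[E_q[w^2]\,f=(fw)w-f\big(w^2-E_q[w^2]\big)\in W.\]
In either case $fW=fW_q+\R f\subset W$. Exchanging $p$ and $q$ gives
$f^{-1}W\subset W$. Since $1\in W$, we conclude that $f^n\in W\subset L^2(p)$
for every integer $n$. Thus $q\in\cA(p)$.

(ii) If $\log f$ is bounded, take $W=L^\infty$. Conversely, suppose that $W$
is a Banach space as stated. Convergence in $W$ implies convergence in
probability, so multiplication by $f$ has closed graph in $W$. It therefore
has a finite operator norm $K$, and
\[\|f\|_{2n,p}^n=\|f^n\|_{2,p}\le C\|f^n\|_W\le CK^n\|1\|_W.\]
Taking $n$th roots and letting $n\to\infty$ gives $f\le K$. The same argument
applies to $1/f$.

(iii) By the proof of (i), $W$ contains $q/p$ for every $q\in\cA(p)$, so it
contains $G(p)$. Every $a\in L^\omega(p)$ equals $(\psi(a)-\psi(-a))/2$, so
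$L^\omega(p)\subset W$. On the other hand, all powers of an element of $W$ lie
in $L^2(p)$, so $W\subset L^\omega(p)$.
\end{proof}

Taking $W=L^{\Phi_1}(p)$ in the proof of (ii) gives the converse of
\citet[proposition 4]{Grasselli10}: for $q\in\cE(p)$, the mixture transport
maps $B_p$ onto $B_q$ only if $\log(q/p)$ is bounded. The same closed graph
argument shows that a Banach space $W$ as in (ii) that is closed under
products lies in $L^\infty$. So in infinite dimensions neither $B_p$ nor
$M^{\Phi_1}_0(p)$ is stable under the tensor $\Pi_p(uv)$.

Part (i) also limits every other construction. Consider a manifold of
densities with square integrable scores, and suppose that the formulas
\eqref{em}, and the corresponding covariant derivatives, act on its tangent
bundle. Then each of its components lies in a single class $\cA(p)$, and its
tangent spaces lie in ours. This does not concern parametric families whose
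connections are obtained by an additional orthogonal projection.

\section{$\alpha$--connections}

From now on we work in one component $\cA(p)$, represent tangent vectors by
their scores, and write
\[\kappa=\frac{1-\alpha}{2},\qquad\alpha\in\R.\]
Replacing $\alpha$ by $-\alpha$ replaces $\kappa$ by $1-\kappa$. For a smooth
map $y:\cA(p)\to L^\omega(p)$, let $d_vy$ be its derivative in the direction
$v\in L^\omega_0(q)$. The map $f=q/p$ satisfies $d_vf=vf$, and $E_qy=E_p[fy]$.
Therefore
\begin{equation}
d_v(E_qy)=E_q[d_vy+vy].
\label{mean}
\end{equation}
In particular, a vector field $s$ satisfies $E_q[d_vs]=-\langle v,s\rangle_q$.

\begin{definition}
The $\alpha$--covariant derivative of a smooth vector field $s$ in the
direction $v\in L^\omega_0(q)$ is
\begin{equation}
\nabla^{(\alpha)}_vs=\Pi_q(d_vs+\kappa vs)
=d_vs+\kappa vs+(1-\kappa)\langle v,s\rangle_q.
\label{nabla}
\end{equation}
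The same formula is used for vector fields along curves.
\end{definition}

This is the expression found in \citet[section 5]{Grasselli10}. Here it
defines a tangent vector for all $v$ and $s$, because $vs\in L^\omega(p)$.

\begin{proposition}
\label{connection}
For every $\alpha\in\R$, formula \eqref{nabla} defines a smooth torsion--free
connection on the tangent bundle. These connections satisfy \eqref{convex} and
\begin{equation}
d_v\langle s_1,s_2\rangle=\langle\nabla^{(\alpha)}_vs_1,s_2\rangle
+\langle s_1,\nabla^{(-\alpha)}_vs_2\rangle.
\label{dual}
\end{equation}
The curvature is
$R^{(\alpha)}(u,v)s=\frac{1-\alpha^2}{4}
\big(\langle v,s\rangle u-\langle u,s\rangle v\big)$.
\end{proposition}
\begin{proof}
In the chart $h_p$, write $v=J_ab$ and $s=J_a\tilde s$. Then \eqref{nabla} has
coordinate $d_b\tilde s+\Gamma_a(b,\tilde s)$, where
\[\Gamma_a(b,\tilde s)=J_a^{-1}\Pi_q\big((d_bJ)_a\tilde s
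+\kappa(J_ab)(J_a\tilde s)\big).\]
This is jointly smooth, and bilinear in $(b,\tilde s)$. So $\nabla^{(\alpha)}$
is a smooth connection.

Since $d_v\log(q/p)=v$, the Lie bracket of two vector fields has score
$d_{s_1}s_2-d_{s_2}s_1$. The remaining terms in \eqref{nabla} are symmetric,
so the torsion vanishes. Relation \eqref{convex} holds because \eqref{nabla}
is affine in $\kappa$. By \eqref{mean},
\[d_vE_q[s_1s_2]=E_q\big[(d_vs_1+\kappa vs_1)s_2\big]
+E_q\big[s_1(d_vs_2+(1-\kappa)vs_2)\big],\]
which is \eqref{dual}, as $s_1$ and $s_2$ are centred.

Finally, $D_vy=f^{-\kappa}d_v(f^\kappa y)=d_vy+\kappa vy$ is a flat connection
on the trivial bundle with fibre $L^\omega(p)$. We have
$D_vs=\nabla^{(\alpha)}_vs-(1-\kappa)\langle v,s\rangle$, and
$\Pi_qD_u\phi=\kappa\phi u$ for real valued $\phi$. Hence
\[\Pi_qD_uD_vs=\nabla^{(\alpha)}_u\nabla^{(\alpha)}_vs
-\kappa(1-\kappa)\langle v,s\rangle u.\]
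Antisymmetrizing in $u,v$ and using the flatness of $D$ gives the curvature.
\end{proof}

A connection on a Fr\'echet manifold need not have parallel transports, since
linear differential equations in Fr\'echet spaces can fail to have solutions.
We obtain them by reducing the problem to a scalar integral equation.

\begin{theorem}
\label{transport}
Let $\alpha\in\R$, and let $\gamma:[0,1]\to\cA(p)$ be a smooth curve from $p$
to $q$. Every $w_0\in L^\omega_0(p)$ extends to a unique smooth
$\nabla^{(\alpha)}$--parallel vector field $w_t$ along $\gamma$. The map
\[\tau^{(\alpha)}_\gamma:L^\omega_0(p)\to L^\omega_0(q),\qquad
w_0\mapsto w_1,\]
is an isomorphism of Fr\'echet spaces, and
\[\langle\tau^{(\alpha)}_\gamma u,\tau^{(-\alpha)}_\gamma v\rangle_q
=\langle u,v\rangle_p\qquad\mbox{for all }u,v\in L^\omega_0(p).\]
For $\alpha=\pm1$ the transport is independent of $\gamma$ and is given by
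\eqref{em}.
\end{theorem}
\begin{proof}
Put $f_t=\gamma(t)/p$ and $v_t=\dot f_t/f_t$. By Propositions \ref{calculus}
and \ref{manifold}, every real power of $f_t$ is a smooth curve in
$L^\omega(p)$. By \eqref{nabla}, a smooth curve $w_t$ in $L^\omega(p)$ is a
parallel vector field if and only if, for every $t$,
\begin{enumerate}
\item[(a)] $\dot w_t+\kappa v_tw_t$ is a constant random variable $c(t)$, and
\item[(b)] $E_{\gamma(t)}w_t=0$.
\end{enumerate}
Since $\frac{d}{dt}(f^\kappa w)=f^\kappa(\dot w+\kappa vw)$, condition (a)
says that
\begin{equation}
w_t=f_t^{-\kappa}\Big(w_0+\int_0^tc(\sigma)f_\sigma^\kappa\,d\sigma\Big)
\label{solution}
\end{equation}
for a smooth real function $c$. For a curve of this form,
\[E_{\gamma(t)}w_t=E_p\Big[f_t^{1-\kappa}
\Big(w_0+\int_0^tc(\sigma)f_\sigma^\kappa\,d\sigma\Big)\Big],\]
and this vanishes at $t=0$. Put $g_t=\frac{d}{dt}f_t^{1-\kappa}$ and
$K(t,\sigma)=E_p[g_tf_\sigma^\kappa]$. Differentiating and using $E_pf_t=1$,
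we see that (b) is equivalent to
\begin{equation}
c(t)+\int_0^tK(t,\sigma)c(\sigma)\,d\sigma=-E_p[g_tw_0].
\label{volterra}
\end{equation}
This is a scalar Volterra equation of the second kind, with smooth kernel and
smooth right hand side. By Picard iteration it has exactly one continuous
solution. That solution is smooth, because the integral term is $C^{k+1}$
whenever $c$ is $C^k$. This proves existence and uniqueness of $w_t$.

The function $c$ is linear in $w_0$. For conjugate exponents
$1<r,r'<\infty$, the inequalities of Gronwall and H\"older give
\begin{equation}
\sup_t|c(t)|\le e^{\sup|K|}\,\sup_t\|g_t\|_{r',p}\;\|w_0\|_{r,p}.
\label{gronwall}
\end{equation}
By \eqref{solution}, $\tau^{(\alpha)}_\gamma$ is therefore linear and
continuous. By uniqueness, the transport along the reversed curve is its
inverse.

Let $w$ be $\alpha$--parallel and $w^*$ be $(-\alpha)$--parallel. The
computation that gave \eqref{dual} shows that
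$\langle w_t,w^*_t\rangle_{\gamma(t)}$ has zero derivative, which proves the
duality.

If $\alpha=1$, then \eqref{solution} says that $w_1-w_0$ is constant, so
$w_1=w_0-E_qw_0$. If $\alpha=-1$, then $g=0$, so $c=0$ and $w_1=(p/q)w_0$.
\end{proof}

The proof also explains the bundles of \citet{GibiliscoPistone98}. Let
$|\alpha|<1$ and $r=1/\kappa$. Then $\|f_\sigma^\kappa\|_{r,p}=1$, so
\eqref{solution} gives $\|w_1\|_{r,q}\le\|w_0\|_{r,p}+\sup|c|$. By
\eqref{gronwall}, applied to $\gamma$ and to its reverse,
$\tau^{(\alpha)}_\gamma$ extends to an isomorphism from $L^r_0(p)$ onto
$L^r_0(q)$. Over $\cA(p)$, their different fibres are thus completions of a
single tangent space.

\section{Auto--parallel Curves}

A smooth curve with score $v_t$ is $\alpha$--auto--parallel when
$\nabla^{(\alpha)}_{v}v=0$, that is, when $\dot v_t+\kappa v_t^2$ is a
constant random variable for each $t$. As in \citet{Amari85},
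\citet{Grasselli10} and \citet{BLLM24}, such curves come from normalizing
straight segments between powers of densities. The point here is that they are
smooth up to their end points, even for unbounded ratios. We write
$\log_\kappa x=(x^\kappa-1)/\kappa$ and $\log_0=\log$.

\begin{proposition}
\label{geodesic}
For $\alpha\in\R$ and $q\in\cA(p)$ there is exactly one
$\alpha$--auto--parallel curve $\gamma:[0,1]\to\cA(p)$ from $p$ to $q$. Its
initial velocity is a positive multiple of $\Pi_p\log_\kappa(q/p)$. For
$\alpha\ne1$, it extends as an auto--parallel curve to an open interval
containing $[0,1]$ if and only if $\log(q/p)\in L^\infty$.
\end{proposition}
\begin{proof}
Write $f_t=\gamma(t)/p$. If $\kappa=0$, the condition says that $\log f_t$ is
affine in $t$ modulo constants. The only candidate is $\gamma(t)=e_p(tu)$,
with $u=\Pi_p\log(q/p)\in M^{\Phi_1}(p)$. For $|h|\le1$ we have
\[|e^{(t+h)u}-e^{tu}-hue^{tu}|\le h^2u^2e^{(|t|+1)|u|},\]
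and $u^2e^{(|t|+1)|u|}\in L^\omega(p)$. So $e^{tu}$ has derivative $ue^{tu}$
in $L^\omega(p)$. It follows that $e^{\pm tu}$ are smooth, and hence so is
$\gamma$.

Now let $\kappa\ne0$, and put $z_t=f_t^\kappa$ and $F=(q/p)^\kappa$. Since
$\ddot z=\kappa(\dot v+\kappa v^2)z$, the curve is auto--parallel if and only
if $\ddot z=mz$ for a real function $m$.

Suppose that this equation holds on an interval containing $[0,1]$. Let
$\xi,\eta$ be the real solutions of $\ddot x=mx$ with $\xi(0)=\dot\eta(0)=1$
and $\dot\xi(0)=\eta(0)=0$. Applying continuous linear functionals, we get
$z_t=\xi(t)+\eta(t)\kappa v_0$. Hence $\xi(t)=E_pz_t>0$. The function
$\theta=\eta/\xi$ satisfies $\theta(0)=0$ and $\dot\theta=\xi^{-2}>0$, and
\begin{equation}
z_t=\xi(t)\big(1+\theta(t)\kappa v_0\big),\qquad
\kappa v_0=\frac{F/\xi(1)-1}{\theta(1)}.
\label{ray}
\end{equation}
If $q=p$, then $v_0$ is constant and centred, so $v_0=0$ and $\gamma$ is
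constant. Assume that $q\ne p$, so that $1$ and $F$ are linearly independent.
By \eqref{ray}, for $t\in[0,1]$ the function $z_t$ is a nonnegative
combination of $1$ and $F$ with smooth coefficients. Since
$E_pz_t^{1/\kappa}=1$, it has the form
\begin{equation}
z_t=\frac{y_{\sigma(t)}}{N(\sigma(t))},\qquad y_\sigma=1-\sigma+\sigma F,
\qquad N(\sigma)=\big(E_py_\sigma^{1/\kappa}\big)^\kappa,
\label{arc}
\end{equation}
where $\sigma:[0,1]\to[0,1]$ is smooth, $\sigma(0)=0$ and $\sigma(1)=1$.

Conversely, $1/y_\sigma\le1+1/F$, so $\sigma\mapsto y_\sigma$ is regular on
$[0,1]$. Thus $N$ is smooth and positive, and for any such function $\sigma$
formula \eqref{arc} defines a smooth curve from $p$ to $q$. With
$\rho=1/N(\sigma)$ we have
\[\ddot z=\ddot\rho\,y_\sigma+(2\dot\rho\dot\sigma+\rho\ddot\sigma)(F-1).\]
As $y_\sigma$ and $F-1$ are linearly independent, the curve is auto--parallel
if and only if $\rho^2\dot\sigma$ is constant. This means that
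\[\int_0^{\sigma(t)}N^{-2}=t\int_0^1N^{-2},\]
which has exactly one solution $\sigma$, and that solution is smooth. The
formula for the initial velocity follows from \eqref{ray}, since $v_0$ is
centred.

If the curve extends to some $t<0$, then $\theta(t)<0$, and positivity of
$z_t$ in \eqref{ray} shows that $F$ is bounded. Exchanging $p$ and $q$, an
extension to some $t>1$ shows that $1/F$ is bounded. Conversely, if $F$ and
$1/F$ are bounded, then $y_\sigma$ is regular on a neighborhood of $[0,1]$ and
the same formulas give an extension.
\end{proof}

For $\alpha=-1$, the last assertion is the criterion for open mixture arcs of
\citet{CenaPistone07} and \citet[proposition 3]{Grasselli10}. So bounded
ratios are needed to prolong the auto--parallel curves, but not to define the
connections or their transports.

We turn to the $\alpha$--divergences. For $\alpha\ne\pm1$ they are
\[D^{(\alpha)}(p\|q)=\frac{1}{\kappa(1-\kappa)}
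\Big(1-\int_\Omega p^\kappa q^{1-\kappa}d\mu\Big),\]
and $D^{(-1)}(p\|q)=D^{(1)}(q\|p)=E_p\log(p/q)$. By Proposition
\ref{calculus}, they are all smooth on $\cA(p)\times\cA(p)$. By Jensen's
inequality, they are positive off the diagonal. The next proof uses the cosine
rule known from finite dimensions \citep{Kurose94,AmariNagaoka00}.

\begin{proposition}
\label{projection}
Let ${\cal S}\subset\cA(p)$ contain the $(-\alpha)$--auto--parallel curve
between any two of its points, and let $q\in{\cal S}$. Let $U$ be the initial
velocity of the $\alpha$--auto--parallel curve from $q$ to $p$, and let
$V_{q'}$ be that of the $(-\alpha)$--auto--parallel curve from $q$ to $q'$.
Then $q$ minimizes $D^{(\alpha)}(p\|\cdot)$ on ${\cal S}$ if and only if
\[\langle U,V_{q'}\rangle_q\le0\qquad\mbox{for all }q'\in{\cal S}.\]
There is at most one minimizer. If ${\cal S}$ is also a submanifold, the
condition is equivalent to $U\perp T_q{\cal S}$.
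\end{proposition}
\begin{proof}
Write $D=D^{(\alpha)}$. By Proposition \ref{geodesic}, $U$ and $V_{q'}$ are
positive multiples of
\[X=\Pi_q\log_\kappa(p/q)\quad\mbox{and}\quad
Y=\Pi_q\log_{1-\kappa}(q'/q).\]
Differentiating the definition of $D$ shows that the derivative of
$D(p\|\cdot)$ at $q$ in the direction $v$ is $-\langle X,v\rangle_q$. At a
minimizer this is nonnegative for $v=V_{q'}$. It vanishes on $T_q{\cal S}$
when ${\cal S}$ is a submanifold. This proves necessity.

For sufficiency we use the identity
\begin{equation}
D(p\|q')=D(p\|q)+E_q[(p/q)^\kappa]\,D(q\|q')-\langle X,Y\rangle_q.
\label{cosine}
\end{equation}
For $\kappa\ne0,1$, it follows by expanding
\[\kappa(1-\kappa)\langle X,Y\rangle_q
=\int_\Omega p^\kappa(q')^{1-\kappa}d\mu
-\int_\Omega p^\kappa q^{1-\kappa}d\mu
\int_\Omega q^\kappa(q')^{1-\kappa}d\mu.\]
For $\kappa=1$ it follows from
$\langle X,Y\rangle_q=\int(p-q)\log(q'/q)\,d\mu$, and for $\kappa=0$ from
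$\langle X,Y\rangle_q=\int(q'-q)\log(p/q)\,d\mu$. If
$\langle X,Y\rangle_q\le0$ and $q'\ne q$, then \eqref{cosine} gives
$D(p\|q')>D(p\|q)$. This proves sufficiency and uniqueness. For a submanifold
we have $V_{q'}\in T_q{\cal S}$, so orthogonality is sufficient as well.
\end{proof}

\section{Further developments}

Our manifold is not a Banach manifold, and its components are in general
smaller than those of Pistone and Sempi. Theorem \ref{sharp} shows that
neither feature can be avoided if one wants unbounded ratios together with
dual transports on the tangent bundle. Also, an auto--parallel curve need not
pass through a given point in a given direction. For $\alpha\ne1$, positivity
in \eqref{ray} requires the direction to be bounded, and for $\alpha=1$ it
must lie in $M^{\Phi_1}(p)$.

The last fact has a consequence in Lie theory. In the chart $\psi^{-1}$, the
group $G(p)$ has product $a\sqrt{1+b^2}+b\sqrt{1+a^2}$ and inversion
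$a\mapsto-a$. By Proposition \ref{calculus}, it is an abelian Lie group
modeled on the Fr\'echet space $L^\omega(p)$. If $f_t$ is a smooth
one--parameter subgroup with initial velocity $v$, then $\log f_t$ is smooth
and additive, so $f_t=e^{tv}$ and $v\in M^{\Phi_1}(p)$. For the standard
normal density, $v(x)=x^2$ lies in $L^\omega(p)$ but not in $M^{\Phi_1}(p)$.
This group therefore has no exponential map, and so it is not regular in the
sense of \citet{Milnor84}. A Lie group with complete model space and no
exponential map was recently constructed by \citet{HanSaluta26}; theirs is
neither abelian nor metrizable. There is no conflict with the description of
abelian Lie groups in \citet{MichorTeichmann99}, which presupposes an
exponential map.

Two questions remain. Proposition \ref{projection} characterizes projections
but does not assert that they exist, and it would be useful to have conditions
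on ${\cal S}$ that keep the minimizer inside $\cA(p)$. It is also natural to
ask whether the construction carries over to Sobolev versions of $L^\omega(p)$,
such as the algebra of smooth functionals in Malliavin calculus, where it
could be applied to evolution equations for densities.

\end{document}
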